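# Evolution of anisotropic diffusion: a short proof by convexity and a Lyapunov functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Legendre, Lou and Slover classified the outcome of competition between two populations that differ only in how they divide their diffusion between two directions. We give a short proof of their local stability theorem, their list of evolutionarily stable strategies, and their global classification. The stability threshold is an endpoint of the interval on which an affine family of quadratic forms is nonnegative. The global dynamics follow from one explicit Lyapunov functional, with no linearization at coexistence states and no theory of monotone dynamical systems.

## 1. Results

Let $\Omega\subset\mathbb R^2$ be bounded, open and strictly convex. Let $a$ be positive, Hölder continuous and nonconstant on $\overline\Omega$. Fix $0<\underline D<\overline D$ and put
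$$
\delta=\overline D-\underline D,\qquad D(\theta)=\underline D+\delta\theta,\qquad A_\theta=\operatorname{diag}\big(D(\theta),D(1-\theta)\big).
$$
Let $L_\theta u=\operatorname{div}(A_\theta\nabla u)$, with the boundary condition $A_\theta\nabla u\cdot\nu=0$ understood weakly. For $p,q\in[0,1]$, the model of [1] is
$$
u_t=L_pu+(a-u-v)u,\qquad v_t=L_qv+(a-u-v)v. \tag{1}
$$

Let $N_p$ be the positive solution of $L_pN+(a-N)N=0$. Let $\Lambda(p,q)$ be the lowest eigenvalue of $-L_q+N_p-a$, and set
$$
F(p)=\int_\Omega \big[(N_p)_x^2-(N_p)_y^2\big].
$$
The linearization of (1) at $(N_p,0)$ is triangular. Its diagonal entries are the negative definite operator $L_p+a-2N_p$ and the operator $L_q+a-N_p$. So $(N_p,0)$ is stable if $\Lambda(p,q)>0$ and unstable if $\Lambda(p,q)<0$. A strategy $p$ is *evolutionarily stable* if $(N_p,0)$ is asymptotically stable for all $q\in[0,1]\setminus\{p\}$ near $p$.

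**Theorem 1.**

(a) $F$ is differentiable and $F'<0$ on $[0,1]$.

(b) There is a continuous function $h:[0,1]\to\mathbb R$ such that, for all $p,q\in[0,1]$,
$$
\operatorname{sgn}\Lambda(p,q)=\operatorname{sgn}\big[(q-p)(h(p)-q)\big], \tag{2}
$$
$$
\operatorname{sgn}\big(h(p)-p\big)=\operatorname{sgn}F(p). \tag{3}
$$

Part (a) is [1, Theorem 2.1]. Part (b) gives the main theorem [1, Theorem 2.2] and [1, Corollary 2.3], which we now state.

**Corollary 2.** There is a continuous $q^*:[0,1]\to[0,1]$ such that $(N_p,0)$ is stable for $q$ strictly between $p$ and $q^*(p)$, and unstable for $q$ outside the closed interval with these endpoints. Moreover:

1. If $F>0$ on $[0,1]$, then $q^*(p)>p$ for $p<1$, and $q^*\equiv1$ near $p=1$.
2. If $F$ has a root $\theta^*\in(0,1)$, then $q^*(p)>p$ for $p<\theta^*$ and $q^*(p)<p$ for $p>\theta^*$.
3. If $F<0$ on $[0,1]$, then $q^*(p)<p$ for $p>0$, and $q^*\equiv0$ near $p=0$.

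A strategy $p$ is evolutionarily stable if and only if either $p=0$ and $F(0)>0$, or $p=1$ and $F(1)<0$.

The restrictions $p<1$ and $p>0$ are left implicit in [1]. They are forced by $0\le q^*\le1$.

*Proof.* Take $q^*=\min\{1,\max\{0,h\}\}$ and apply Theorem 1. In case 1 we have $h(1)>1$, so $q^*\equiv 1$ near $1$ by continuity. In case 3 we likewise have $h(0)<0$. Finally, for $q\ne p$ near $p$, (2) and (3) show that $\Lambda(p,q)$ is positive if $(q-p)F(p)>0$ and negative otherwise. ∎

We also prove the global classification. Call a steady state *globally stable* if it is Lyapunov stable in the uniform norm and attracts every solution with continuous initial data $u_0,v_0\ge0$, neither identically zero.

**Theorem 3.** If $p\neq q$, exactly one of the following holds.

1. $\Lambda(p,q)\ge0$, and $(N_p,0)$ is globally stable.
2. $\Lambda(q,p)\ge0$, and $(0,N_q)$ is globally stable.
3. Both numbers are negative, and (1) has a unique positive steady state, which is globally stable.

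Inserting (2) and (3) gives the parameter regions of [1, Theorems 6.4–6.6], where the function called $p^*$ is again $q^*$. Our statements also cover the neutral cases $\Lambda(p,q)=0$ with $p\ne q$, and the borderline cases $F(0)=0$ and $F(1)=0$.

### Previous proofs

For isotropic diffusion, selection for slow dispersal is due to Hastings [2] and to Dockery, Hutson, Mischaikow and Pernarowski [3].

The only proof of Corollary 2 that I know is the one in [1]. It differentiates the principal eigenfunction in $q$, computes $\Lambda_q$ and $\Lambda_{qq}$, and shows that they cannot vanish together. It then constructs the zero curve of $\Lambda$ by the implicit function theorem and continuation, separately for each sign pattern of $F$.

For the global results, [1] follows He and Ni [4]. It excludes bistability, proves that every coexistence state is linearly stable, and applies the theory of monotone competitive systems [5]. Bai and Li [6], working with nonlocal and mixed dispersal, replace the linearization by a direct uniqueness argument, but still obtain convergence from monotonicity. Ni, Shi and Wang [7] use a weighted Volterra Lyapunov functional, under additional conditions on the coefficients.

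### What is new

- **The local theorem has a single direct proof.** It uses the Cauchy–Schwarz inequality, a convex combination and a completed square. Continuity of the threshold follows by dominated convergence. No eigenvalue or eigenfunction is differentiated, and no curve is continued.
- **The global theorem follows from one differential inequality.** We replace the Volterra multiplier $U(u-U)/u$ by $|u-U|(u-U)/u$. The competition terms then have the right sign pointwise. Convergence, stability, uniqueness and the absence of bistability all follow from this. I have not found this functional in the literature.

Some ingredients are borrowed. The formula for $F'$ and the use of characteristics in Lemma 4 come from [1]. Step 2 in Section 3 is the argument behind Finsler's lemma on pairs of quadratic forms. The cubic scaling of the Lyapunov dissipation is suggested by the stationary inequalities in [4, 6]. Its diffusion term is handled by the usual relative entropy computation [7, 8].

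## 2. Preliminaries

Integrals are over $\Omega$ unless indicated. We use the following standard facts. See [9, 10] for the general theory, and [11, 12] for regularity and positivity on Lipschitz domains, which include convex ones.

**(S1)** Suppose $A_\theta$ is positive definite and $c\in C(\overline\Omega)$. Then $-L_\theta+c$ is self-adjoint on $L^2$ with compact resolvent. Its lowest eigenvalue is the minimum of the Rayleigh quotient. It is simple, and it is the only eigenvalue with a positive eigenfunction. That eigenfunction is continuous and positive on $\overline\Omega$. For $K>0$, the operator $(K-L_\theta)^{-1}$ preserves order and maps $L^\infty$ into $C(\overline\Omega)$.

**(S2)** The positive solution $N_p$ exists and is unique. It belongs to $H^1\cap C(\overline\Omega)\cap C^2(\Omega)$, and $\min a\le N_p\le\max a$.

**(S3)** System (1) defines a continuous semiflow on the nonnegative pairs in $C(\overline\Omega)^2$. For $t>0$, solutions are $C^1$ in time with values in $L^2$, and each component that is not initially identically zero is positive on $\overline\Omega$. Solutions starting in a bounded set stay in one compact set for $t\ge1$.

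Define symmetric forms on $H^1(\Omega)$ by
$$
B(u,\phi)=\int (u_x\phi_x-u_y\phi_y),\qquad 
Q_{p,q}(u,\phi)=\int \big[A_q\nabla u\cdot\nabla\phi+(N_p-a)u\phi\big].
$$
Write $Q_p=Q_{p,p}$ and $B(u)=B(u,u)$, and similarly for the other forms. Then $F(p)=B(N_p)$ and
$$
Q_{p,q}=Q_p+\delta(q-p)B,\qquad \Lambda(p,q)=\min_{\|u\|_2=1}Q_{p,q}(u). \tag{4}
$$
Since $N_p$ is a positive eigenfunction with eigenvalue zero, (S1) gives
$$
Q_p(N_p,\cdot)=0,\qquad Q_p(u)>0\quad\text{for }u\notin\mathbb RN_p. \tag{5}
$$

Strict convexity of $\Omega$ and nonconstancy of $a$ are used only in the next lemma.

**Lemma 4.** The linear functional $B(N_p,\cdot)$ is not zero. In particular, $N_p\ne N_q$ for $p\ne q$.

*Proof.* Suppose $B(N,\cdot)=0$, where $N=N_p$. Together with the equation for $N$, this gives
$$
\int N_x\phi_x=\int N_y\phi_y=\int f\phi\quad\text{for all }\phi\in H^1,\qquad f=\frac{(a-N)N}{\underline D+\overline D}.
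$$
Extend $N_x$ by zero to a function $P$ on $\mathbb R^2$. Then $\partial_xP=-f\mathbf 1_\Omega$ in distributions on $\mathbb R^2$. Hence, for every $s>0$,
$$
|P(z\pm se_1)-P(z)|\le s\|f\|_\infty\quad\text{for a.e. }z.
$$
Let $z_0\in\partial\Omega$. By strict convexity, one of $z_0\pm se_1$ lies outside $\overline\Omega$, so $|N_x|\le s\|f\|_\infty$ near $z_0$. As $s$ is arbitrary, $N_x$ tends to zero at the boundary. The same holds for $N_y$.

In $\Omega$ we have $N_{xx}=N_{yy}$, that is,
$$
(\partial_x\mp\partial_y)(N_x\pm N_y)=0.
$$
So each of $N_x\pm N_y$ is constant along a family of parallel chords and tends to zero at their ends. Thus $N$ is constant. Its equation then gives $a=N$, a contradiction.

If $N_p=N_q$ with $p\ne q$, subtracting their equations gives $B(N_p,\cdot)=0$, which we have just excluded. ∎

## 3. Proof of Theorem 1

### Part (a)

Subtracting the equations for $N_q$ and $N_p$ shows that $w=N_q-N_p$ satisfies
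$$
Q_p(w,\phi)+\int N_qw\phi=-\delta(q-p)B(N_q,\phi).
$$
The form on the left is coercive on $H^1$, uniformly in $q$, since $Q_p\ge0$ and $N_q\ge\min a$. The functions $N_q$ are bounded in $H^1$ by their equation. Taking $\phi=w$ therefore gives $\|w\|_{H^1}\le C|q-p|$.

Now divide by $q-p$ and let $q\to p$. Since $H^1\subset L^4$, the forms on the left converge in norm, as do the functionals on the right. By the Lax–Milgram theorem, $w/(q-p)$ converges in $H^1$ to the solution $\dot N$ of
$$
Q_p(\dot N,\phi)+\int N_p\dot N\phi=-\delta B(N_p,\phi).
$$
Lemma 4 gives $\dot N\ne0$. Hence
$$
F'(p)=2B(N_p,\dot N)=-\frac2\delta\Big(Q_p(\dot N)+\int N_p\dot N^2\Big)<0 .
$$

### Part (b)

Choose $J=[-\varepsilon,1+\varepsilon]$, with $\varepsilon>0$ so small that $A_q$ is positive definite for all $q\in J$. Formula (4) defines $\Lambda(p,q)$ for these $q$. Fix $p\in[0,1]$ and write $N=N_p$.

As a minimum of affine functions, $\Lambda(p,\cdot)$ is concave and upper semicontinuous. So it is continuous in the interior of $J$, and
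$$
I=\{q\in J:\Lambda(p,q)\ge0\}
$$
is a closed interval. It contains $p$, because $\Lambda(p,p)=0$.

**Step 1: the definition of $h$, and (2).** Let $q\in I\setminus\{p\}$. The form $Q_{p,q}$ is nonnegative, and $Q_{p,q}(N,\cdot)=\delta(q-p)B(N,\cdot)$ is nonzero by Lemma 4. The Cauchy–Schwarz inequality for this form therefore gives
$$
0<Q_{p,q}(N)=\delta(q-p)F(p). \tag{6}
$$
Thus $p$ is an endpoint of $I$. **Define $h(p)$ to be the other endpoint**, with $h(p)=p$ if $I=\{p\}$.

If $r$ is strictly between $p$ and $q$, then $Q_{p,r}$ is a convex combination, with positive weights, of the nonnegative forms $Q_p$ and $Q_{p,q}$. The first is positive off $\mathbb RN$ by (5). The second is positive on $\mathbb RN\setminus\{0\}$ by (6). Hence $\Lambda(p,r)>0$.

So $\Lambda(p,\cdot)$ is positive in the interior of $I$ and negative outside $I$. By continuity it vanishes at $h(p)$ if that point is interior to $J$. This proves (2) for every $q$ in the interior of $J$.

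**Step 2: proof of (3).** By (6), it suffices to show that $I\ne\{p\}$ when $F=F(p)\neq0$. Since the lowest eigenvalue of $Q_p$ is zero and simple, there is $\gamma>0$ such that $Q_p(w)\ge\gamma\|w\|_{H^1}^2$ whenever $\int wN=0$. For such $w$, for $t\in\mathbb R$ and for $s=\delta(q-p)$,
$$
Q_{p,q}(tN+w)=sF\Big(t+\frac{B(N,w)}F\Big)^2+Q_p(w)+s\Big(B(w)-\frac{B(N,w)^2}F\Big).
$$
The last term is at most $C|s|\,\|w\|_{H^1}^2$ in absolute value. Hence $q\in I$ whenever $sF>0$ and $|s|$ is small.

**Step 3: continuity of $h$.** For fixed $q$, the function $\Lambda(\cdot,q)$ is continuous. Indeed,
$$
|Q_{p,q}(u)-Q_{p',q}(u)|\le\|N_p-N_{p'}\|_2\|u\|_4^2,
$$
and the minimizers in (4) are bounded in $H^1\subset L^4$, uniformly in $p$.

By Step 1,
$$
h(p)=-\varepsilon+\int_J\mathbf 1_{\{(q-p)\Lambda(p,q)>0\}}\,dq .
$$
If $p_n\to p$, the integrands converge at every interior point of $J$, except possibly $p$ and $h(p)$. Dominated convergence gives $h(p_n)\to h(p)$. ∎

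## 4. Proof of Theorem 3

**Proposition 5.** Let $p\ne q$. Suppose that $(U,V)$ is a positive steady state of (1), or that $(U,V)=(N_p,0)$ and $\Lambda(p,q)\ge0$. Then $(U,V)$ is globally stable.

*Proof.* Put $S=U+V$ and $T_\theta=L_\theta+a-S$. Then $T_pU=T_qV=0$. By (S1) and the hypothesis, $T_p$ and $T_q$ are nonpositive, and their kernels have dimension at most one. With $\xi=u-U$ and $\eta=v-V$, system (1) reads
$$
u_t=T_pu-(\xi+\eta)u,\qquad v_t=T_qv-(\xi+\eta)v. \tag{7}
$$

**The functional.** Define
$$
\Phi(z,Z)=\int_Z^z\frac{(s-Z)\,|s-Z|}{s}\,ds,\qquad 
\mathcal E=\int\big[\Phi(u,U)+\Phi(v,V)\big].
$$
In particular $\Phi(z,0)=z^2/2$. If $z,Z\le M$, then
$$
\Phi(z,Z)\ge\frac{|z-Z|^3}{3M}. \tag{8}
$$
Also, $\mathcal E\to0$ when $(u,v)\to(U,V)$ uniformly.

Consider a solution with $u_0\not\equiv0$, and with $v_0\not\equiv0$ if $V>0$. We claim that for $t>0$,
$$
\boxed{\ \frac{d\mathcal E}{dt}\le-\int(\xi+\eta)\big(\xi|\xi|+\eta|\eta|\big)\le-\frac12\int|u+v-S|^3.\ } \tag{9}
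$$

Put $w=u/U$ and $g(w)=(w-1)|w-1|/w$. Then
$$
\partial_z\Phi(u,U)=\frac{\xi|\xi|}{u}=Ug(w),\qquad g'(w)=|1-w^{-2}|\ge0 .
$$
Since $T_pU=0$, integration by parts gives
$$
\int Ug(w)\,T_pu=\int g(w)\,(UL_pu-uL_pU)=-\int U^2g'(w)\,A_p\nabla w\cdot\nabla w\le0 .
$$
Multiplying the first equation of (7) by $\xi|\xi|/u$ therefore yields
$$
\frac d{dt}\int\Phi(u,U)\le-\int(\xi+\eta)\,\xi|\xi| .
$$
The same computation applies to $v$ when $V>0$. When $V=0$, the multiplier is $v$ itself, and we use $\int vT_qv\le0$. Adding gives the first inequality in (9).

For the second, write $\xi|\xi|+\eta|\eta|=\int_{-\eta}^{\xi}2|s|\,ds$. The integral of $2|s|$ over an interval of length $\ell$ is at least $\ell^2/2$. This proves (9).

**Convergence.** By (S3), the $\omega$-limit set $\omega$ of the solution is nonempty, compact and forward invariant. By (9),
$$
\int_1^\infty\!\!\int|u+v-S|^3<\infty .
$$
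Take a solution $(\bar u,\bar v)$ starting in $\omega$. It is a locally uniform limit of translates $(u,v)(t_n+\cdot)$ with $t_n\to\infty$, so $\bar u+\bar v\equiv S$. By (7) it solves the linear equations
$$
\bar u_t=T_p\bar u,\qquad \bar v_t=T_q\bar v .
$$
Expanding in eigenfunctions shows that it converges in $L^2$ to a pair $(\alpha U,W)$ with $T_qW=0$ and $\alpha U+W=S$. This pair lies in $\omega$, by compactness.

Suppose $\alpha\ne1$. Then $U=(W-V)/(1-\alpha)$ lies in $\ker T_q$, so both kernels equal $\mathbb RU$. They then both contain $V$, and hence $S$. This says that $N_p=S=N_q$, contrary to Lemma 4. Therefore $\alpha=1$ and $(U,V)\in\omega$.

It follows that $\mathcal E$ tends to zero along a sequence of times. Being nonincreasing, it tends to zero as $t\to\infty$. By (8), $(u,v)\to(U,V)$ in $L^3$. On a compact subset of $C(\overline\Omega)^2$, the $L^3$ and uniform topologies agree, so the convergence is uniform.

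**Stability.** Let the initial data tend uniformly to $(U,V)$. Then $\sup_{t\ge0}\mathcal E(t)=\mathcal E(0)\to0$. By (8) and the compactness in (S3), the solutions tend to $(U,V)$ uniformly on $[1,\infty)\times\overline\Omega$. Continuous dependence covers $0\le t\le1$. ∎

Proposition 5 gives the conclusion of case 1 of Theorem 3. Exchanging the species gives case 2.

For case 3 we need a positive steady state, which the usual sub- and supersolution construction provides. Suppose $\Lambda(p,q)<0$ and $\Lambda(q,p)<0$. Let $\varphi$ and $\psi$ be positive eigenfunctions for $\Lambda(q,p)$ and $\Lambda(p,q)$ respectively, scaled so that
$$
\varphi\le\min\{N_p,-\Lambda(q,p)\},\qquad \psi\le\min\{N_q,-\Lambda(p,q)\}.
$$
Put $K=3\max a$ and
$$
\mathcal C=\{(u,v)\in L^2\times L^2:\ \varphi\le u\le N_p,\ \ \psi\le v\le N_q\}.
$$
For $0\le u,v\le\max a$, the expression $(K+a-u-v)u$ is nondecreasing in $u$ and nonincreasing in $v$. Hence, on $\mathcal C$,
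$$
(K-L_p)\varphi\le(K+a-\varphi-N_q)\varphi\le(K+a-u-v)u\le(K+a-N_p)N_p=(K-L_p)N_p .
$$
The symmetric inequalities hold for $v$. By (S1), the continuous compact map
$$
(u,v)\mapsto\Big((K-L_p)^{-1}\big[(K+a-u-v)u\big],\ (K-L_q)^{-1}\big[(K+a-u-v)v\big]\Big)
$$
sends the closed, bounded, convex set $\mathcal C$ into itself. Schauder's theorem gives a fixed point. This is a positive steady state, and it is globally stable by Proposition 5.

Finally, two distinct steady states cannot both be globally stable. Hence the positive steady state is unique, and the three cases are mutually exclusive. ∎
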